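\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Boosting uniformity by halving,\\ and iterated products in every simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that multiplying $k\times t$ elements of a group $H$ in the $k$-party
number-on-forehead model takes $(t\log|H|)/c^{k}$ bits for every non-abelian finite
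simple group $H$, the alternating groups included. More precisely, $b$ bits of
communication increase the chance of guessing the product by a factor of at most
$2^{1+c^{k}b/t}$.

We also show that the convolution of $m^{c}$ copies of a pairwise uniform
distribution over $H^{m}$ is close to uniform, with one constant $c$ for all these
groups. In general, the number of copies can be bounded independently of the group
if and only if the groups are perfect and have polynomial representation growth.
For $\SL(2,q)$ we reduce the number of copies to $cm^{2}$. The proofs rest on one
inequality, which halves the number of coordinates of a Fourier coefficient.

Finally, over any group the product can be computed by exchanging
$c(t/k+\sqrt{t})$ group elements. For every $k$, this is optimal among protocols
that use the group as a black box.
\end{abstract}

\section{Introduction and our results}

Products of many group elements can simulate general computation. Over any fixed
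non-solvable group they already capture $\mathrm{NC}^{1}$ \cite{Barrington}. This makes
them natural targets for lower bounds, and here we consider them in the
number-on-forehead model \cite{CFL}. The input is a $k\times t$ matrix $a$ with entries
in a finite group $H$. There are $k\ge2$ parties, and Party $i$ sees every row but the
$i$-th. By writing on a blackboard they wish to compute
\[
\Pi(a):=\prod_{j=1}^{t}a_{1j}a_{2j}\cdots a_{kj}.
\]

Announcing one row costs about $t\log|H|$ bits. Miles and Viola \cite{MV}, who were
constructing leakage-resilient circuits, asked for lower bounds that grow with the group
in the same way. For $H=\SL(2,q)$, Gowers and Viola \cite{GV} proved such a bound with a
loss doubly exponential in $k$. They conjectured that the problem is hard over every
non-abelian simple group, even with more than logarithmically many parties. Derksen,
Lee, and Viola \cite{DLV} improved the bound for $\SL(2,q)$ to $(t\log|H|)/c^{k}$. The
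loss $c^{k}$ is the usual one in this model \cite{BNS,Raz}.

These results have been extended to other groups \cite{Shalev,DV,DLV}, but with a
strength that depends on the least dimension $d$ of a non-trivial irreducible
representation. They are linear in the input length when $d\ge|H|^{c}$. For the
alternating group $A_{n}$ we have $d\le n-1$, and the two-party bound in \cite{Shalev} is
of order $t\log n$, whereas a row has about $tn\log n$ bits. The loss is inherent in what
those works prove, namely that it is hard to tell two given products apart. Over $A_{n}$
that can be done with $ct\log n$ bits by following a single point \cite{MV}. The natural
alternative is to embed a generalized inner product in a solvable subgroup. This cannot
give more than $ctn$, because solvable subgroups of $A_{n}$ have order at most $c^{n}$
\cite{Dixon}.

Our first result is that computing the product has linear cost in every non-abelian
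simple group. We prove it in the form of a tradeoff between communication and success
probability. As usual, the output of a protocol is determined by the transcript and the
public coins.

\begin{thm}\label{thm:cc}
Let $H$ be a non-abelian finite simple group. Let $P\colon H^{k\times t}\to H$ be a
$k$-party number-on-forehead protocol, possibly randomized, that communicates $b$ bits.
Then, for uniform $a$,
\[
\Prob[P(a)=\Pi(a)]\le\frac{2^{1+c^{k}b/t}}{|H|}.
\]
In particular, success probability $|H|^{-1/2}$ requires $b\ge(t\log|H|)/c^{k}$.
\end{thm}

So for fixed $k$ the parties pay order $t$ bits for each bit they learn about the
product. This is the right rate. Over $A_{n}$, following $r\le n-2$ points costs
$2tr\lceil\log n\rceil$ bits and gives success probability $n(n-1)\cdots(n-r+1)/|H|$.

Like \cite{GV,DLV}, we obtain the communication bound by studying how convolution
\emph{boosts uniformity}.

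\begin{defn}
A distribution $p$ over a finite set $S$ is \emph{$\e$-uniform} if
$\bigl||S|\,p(x)-1\bigr|\le\e$ for all $x\in S$. A distribution over $H^{m}$, $m\ge2$, is
\emph{pairwise uniform} if its marginal on every two coordinates is uniform over $H^{2}$.
\end{defn}

For $H=\SL(2,q)$, the convolution of $c^{m}$ copies of a pairwise uniform distribution is
close to uniform \cite{GV}, and in fact $m^{c}$ copies are enough \cite{DLV}. For other
groups the bound in \cite{DLV} deteriorates with the ratio $\log|H|/\log d$, which is
about $n$ for $A_{n}$. We show that this ratio is the wrong parameter. The right one is
the \emph{representation zeta function}
\[
\zeta_{H}(s):=\sum_{\rho}d_{\rho}^{-s},
\]
where $\rho$ ranges over the irreducible representations of $H$ and $d_{\rho}$ is the
dimension of $\rho$.

\begin{thm}\label{thm:boost}
Let $H$ be a non-trivial finite group, and let $d$ be the least dimension of a
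non-trivial irreducible representation of $H$.
\begin{enumerate}
\item Suppose $\zeta_{H}(s)\le3/2$ for some $s\ge1$. Then the convolution of
$m^{c\log(2s)}$ copies of any pairwise uniform distribution over $H^{m}$ is
$d^{-m}$-uniform.
\item Conversely, suppose the convolution of $\ell$ copies of any pairwise uniform
distribution over $H^{3}$ is $(1/2)$-uniform. Then $\zeta_{H}(6\ell)\le3/2$.
\end{enumerate}
In particular, $m^{c}$ copies suffice for all non-abelian finite simple groups.
\end{thm}

A family of groups satisfies $\zeta_{H}(s)\le3/2$ for a fixed $s$ exactly when its
members are perfect and have at most $R^{O(1)}$ irreducible representations of dimension
$\le R$. So Theorem \ref{thm:boost} identifies the families for which the number of
copies can be bounded in terms of $m$ alone, and shows that the bound is then always
polynomial.

For the groups treated in \cite{DLV} we also bring the exponent down to $2$.

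\begin{thm}\label{thm:quadratic}
Let $H$ and $d$ be as in Theorem \ref{thm:boost}, and suppose $d\ge2$. The convolution of
$cm^{2}\log|H|/\log d$ copies of any pairwise uniform distribution over $H^{m}$ is
$|H|^{-m}$-uniform. In particular, $cm^{2}$ copies suffice for $\SL(2,q)$, $q\ge4$.
\end{thm}

For comparison, the distribution in Definition \ref{def:box} has support of size at most
$|H|^{2\log m}$, so it needs at least $m/(2\log m)$ copies.

The proofs in \cite{GV,DLV} work upwards, making larger and larger sets of coordinates
uniform by means of flattening lemmas in the style of \cite{Gowers,BNP}. The lemma in
\cite{DLV} pays a factor $|H|$ for each new coordinate and gains a factor $d$ for each old
one. That is where the ratio $\log|H|/\log d$ comes from.

We work downwards, one Fourier coefficient at a time. Suppose the coefficient at a tensor
product $\alpha\otimes\beta$ is large, and write its top singular vector as a
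$d_{\alpha}\times d_{\beta}$ matrix $X$. The matrix $(XX^{*})^{1/2}$ is not affected by
the coordinates in $\beta$, and it witnesses a large coefficient on the coordinates in
$\alpha$. That coefficient might be the trivial one. But the matrix has rank at most
$d_{\beta}$. If we place a little over half of the coordinates in $\alpha$, then this rank
is small compared to $d_{\alpha}$, and the trivial representation contributes little. So
we halve the number of coordinates at the price of roughly squaring the norm. The size of
$H$ plays no role in this step.

Two ingredients of this argument are borrowed. Passing from a vector to the square root
of its partial trace is common in quantum information theory, and Claim
\ref{claim:fidelity} is a known inequality from that area, see \cite{ANSV}. The zeta
functions of simple groups were bounded by Liebeck and Shalev \cite{LS}. For related
results on expansion in direct products see \cite{GS,LuS}.

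\paragraph{Many parties.}
Theorem \ref{thm:cc} gives nothing beyond the length of the output once $k\ge\log t$. We
do not overcome this barrier, and the conjecture in \cite{GV} remains open for
unrestricted protocols. We can, however, determine the complexity for every $k$ in a
restricted model. In a \emph{black-box protocol} the parties speak in a fixed order. Each
message is a group element, given by a fixed word in the entries the speaker sees, the
earlier messages, and their inverses. The last message must equal $\Pi(a)$, in every group
and for every input.

\begin{thm}\label{thm:blackbox}
For all $k\ge2$ and $t\ge1$ there is a black-box protocol with at most
$c(t/k+\sqrt{t})$ messages, and every black-box protocol has at least
$(t/k+\sqrt{t})/12$ messages.
\end{thm}

Both \cite{GV} and \cite{DLV} remark that no non-trivial protocol for iterated products
was known. The upper bound supplies one, of cost $c\sqrt{t}\log|H|$ when $k\ge\sqrt{t}$.
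It is an easy application of the clique trick from index coding \cite{BK}, which appears
in the number-on-forehead setting in \cite{PRS}. The lower bound says that the conjectured
hardness does hold against black-box protocols, in the polynomial form $\sqrt{t}$, however
many parties there are.

\section{Preliminaries}

The letter $c$ stands for a positive absolute constant whose value may change between
occurrences. We write $\log$ for the logarithm in base $2$.

\paragraph{Matrices.}
For a complex matrix $M$, not necessarily square, $M^{*}$ is the conjugate transpose,
$\|M\|$ is the operator norm, and $|M|_{2}:=\sqrt{\tr(MM^{*})}$ is the Frobenius norm. We
use the Cauchy--Schwarz inequality $|\tr(MN)|\le|M|_{2}|N|_{2}$, and the fact that
multiplying by a matrix of operator norm at most $1$ does not increase the Frobenius norm.
By the singular value decomposition, any matrix $X$ can be written as $X=AU$ with
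$A=(XX^{*})^{1/2}$ and $\|U\|\le1$. The matrix $A$ is positive semidefinite and has the
same rank and Frobenius norm as $X$.

\paragraph{Representation theory.}
The standard facts in this paragraph can be found in \cite{Serre}. Representations are
unitary. We write $\widehat{G}$ for a complete set of inequivalent irreducible
representations (\emph{irreps}) of a finite group $G$, and $1$ for the trivial one. We have
$\sum_{\rho\in\widehat{G}}d_{\rho}^{2}=|G|$.

Schur orthogonality states that for $\rho,\sigma\in\widehat{G}$ and uniform $g\in G$, the
expectation $\E_{g}\rho(g)_{ij}\overline{\sigma(g)_{i'j'}}$ equals $1/d_{\rho}$ if
$(\rho,i,j)=(\sigma,i',j')$, and equals $0$ otherwise. Consequently, for every
$d_{\rho}\times d_{\rho}$ matrix $A$,
\begin{equation}\label{eq:schur}
\E_{g}\,\rho(g)A\rho(g)^{*}=\frac{\tr A}{d_{\rho}}\,I.
\end{equation}
Any representation $\pi$ is the orthogonal sum of its \emph{isotypic components}, one for
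each $\tau\in\widehat{G}$. On the component of $\tau$ it acts as a direct sum of copies of
$\tau$, and the orthogonal projection onto that component is
\begin{equation}\label{eq:proj}
d_{\tau}\,\E_{g}\,\overline{\tr\tau(g)}\,\pi(g).
\end{equation}

For $f\colon G\to\mathbb{C}$ we put $\widehat{f}(\rho):=\sum_{g}f(g)\rho(g)$. Thus for a
distribution $p$ the matrix $\widehat{p}(\rho)$ is the expectation of $\rho$, and
$\|\widehat{p}(\rho)\|\le1$. The inversion formula is
\begin{equation}\label{eq:inv}
|G|\,f(g)=\sum_{\rho\in\widehat{G}}d_{\rho}\tr\bigl(\rho(g)^{*}\widehat{f}(\rho)\bigr),
\end{equation}
and the term of $\rho$ in it has absolute value at most $d_{\rho}^{2}\|\widehat{f}(\rho)\|$.
The convolution $p^{*\ell}$ is the distribution of the product of $\ell$ independent
samples from $p$. Its Fourier coefficients are $\widehat{p}(\rho)^{\ell}$. So for every
$g$,
\begin{equation}\label{eq:mix}
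\bigl||G|\,p^{*\ell}(g)-1\bigr|\le\sum_{\rho\ne1}d_{\rho}^{2}\,\|\widehat{p}(\rho)\|^{\ell}.
\end{equation}

The irreps of a direct product are the tensor products of irreps of the factors. For an
irrep $\rho=\rho_{1}\otimes\cdots\otimes\rho_{m}$ of $H^{m}$, the \emph{weight} $|\rho|$ is
the number of non-trivial $\rho_{i}$. If $p$ is pairwise uniform then
$\widehat{p}(\rho)=0$ whenever $|\rho|\in\{1,2\}$.

\begin{defn}[\cite{Gowers}]
A group is \emph{$d$-quasirandom} if all its non-trivial irreps have dimension at least
$d$.
\end{defn}

If $\zeta_{H}(s)\le3/2$ for some $s$, then $H$ is $2$-quasirandom. For $q\ge4$ the group
$\SL(2,q)$ has order less than $q^{3}$ and is $\max\{2,(q-1)/2\}$-quasirandom. All we need
to know about simple groups is the following.

\begin{fact}[Theorem 1.1 in \cite{LS}]\label{fact:zeta}
Fix $s>1$. As $H$ ranges over the non-abelian finite simple groups, $\zeta_{H}(s)\to1$
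when $|H|\to\infty$.
\end{fact}

In particular $\zeta_{H}(2)\le c$ for all these groups. For $s\ge2$ we have
$\zeta_{H}(s)\le1+2^{2-s}\zeta_{H}(2)$. Hence there is an absolute constant $s$ such that
$\zeta_{H}(s)\le3/2$ for every non-abelian finite simple group $H$.

\section{Boosting uniformity}

Theorem \ref{thm:quadratic} and the first part of Theorem \ref{thm:boost} follow from the
next bound on individual Fourier coefficients.

\begin{thm}\label{thm:fourier}
Let $p$ be a pairwise uniform distribution over $H^{m}$, and let $\rho$ be a non-trivial
irrep of $H^{m}$.
\begin{enumerate}
\item If $H$ is $d$-quasirandom with $d\ge2$, then $\|\widehat{p}(\rho)\|\le d^{-c/|\rho|}$.
\item If $\zeta_{H}(s)\le3/2$ with $s\ge1$, then
$\|\widehat{p}(\rho)\|\le d_{\rho}^{-1/|\rho|^{\kappa}}$, where $\kappa:=\log_{5/4}(864s)$.
\end{enumerate}
\end{thm}

Both parts are proved by induction on the weight. The inductive step is the following
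halving lemma, which makes no assumption on the distribution.

\begin{lem}\label{lem:halving}
Let $p$ be a distribution over a product $G\times G'$ of finite groups, and let
$\alpha\in\widehat{G}$ and $\beta\in\widehat{G'}$. There is a probability distribution
$\nu$ over $\widehat{G}$ such that
\[
\|\widehat{p}(\alpha\otimes\beta)\|^{4}\le\sum_{\tau\in\widehat{G}}\nu(\tau)\,\|\widehat{p}(\tau\otimes1)\|^{2}
\qquad\text{and}\qquad
\nu(\tau)\le d_{\tau}^{2}\cdot\frac{d_{\beta}}{d_{\alpha}}\quad\text{for all }\tau.
\]
\end{lem}

We start with two claims. The first is used to prove the lemma and the second to apply it.

\begin{claim}\label{claim:fidelity}
Let $X,Y$ be matrices of the same shape with $|X|_{2}=|Y|_{2}=1$. Let
$A=(XX^{*})^{1/2}$ and $B=(YY^{*})^{1/2}$. Then $|\tr(Y^{*}X)|^{2}\le\tr(BA)$.
\end{claim}

\begin{proof}
Write $X=AU$ and $Y=BV$ with $\|U\|,\|V\|\le1$, and put $Z=UV^{*}$. Then
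\[
\tr(Y^{*}X)=\tr(BAZ)=\tr\bigl(B^{1/2}A^{1/2}\cdot A^{1/2}ZB^{1/2}\bigr).
\]
By Cauchy--Schwarz, the squared absolute value of this is at most
$\tr(BA)\cdot\tr(AZBZ^{*})$. The second factor is at most $|A|_{2}\,|ZBZ^{*}|_{2}\le1$.
\end{proof}

\begin{claim}\label{claim:scalar}
Let $0<x\le1$. If a random variable takes values in $[0,1]$ and exceeds $x$ with
probability at most $\mu$, then its expectation is at most $x^{1-\mu/x}$.
\end{claim}

\begin{proof}
The expectation is at most
$x+\mu(1-x)\le x\bigl(1+(\mu/x)\ln(1/x)\bigr)\le x\cdot e^{(\mu/x)\ln(1/x)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:halving}]
We realize $\alpha\otimes\beta$ on $d_{\alpha}\times d_{\beta}$ matrices, with $(g,g')$
acting as $X\mapsto\alpha(g)X\beta(g')^{T}$. Choose $X,Y$ of Frobenius norm $1$ such that
\[
\|\widehat{p}(\alpha\otimes\beta)\|=\bigl|\E_{(g,g')\sim p}\tr\bigl(Y^{*}\alpha(g)X\beta(g')^{T}\bigr)\bigr|,
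\]
and let $A=(XX^{*})^{1/2}$ and $B=(YY^{*})^{1/2}$. Let $\pi$ be the representation of $G$
on $d_{\alpha}\times d_{\alpha}$ matrices given by $\pi(g)M:=\alpha(g)M\alpha(g)^{*}$.

Since $\beta(g')^{T}$ is unitary, the matrix $X'=\alpha(g)X\beta(g')^{T}$ satisfies
$(X'X'^{*})^{1/2}=\pi(g)A$. So convexity, Claim \ref{claim:fidelity}, and Cauchy--Schwarz
give
\[
\|\widehat{p}(\alpha\otimes\beta)\|^{2}
\le\E_{(g,g')\sim p}\tr\bigl(B\cdot\pi(g)A\bigr)
\le\bigl|\E_{(g,g')\sim p}\,\pi(g)A\bigr|_{2}.
\]
Let $A_{\tau}$ be the projection of $A$ onto the isotypic component of $\tau$ in $\pi$, and
put $\nu(\tau):=|A_{\tau}|_{2}^{2}$. These numbers sum to $|A|_{2}^{2}=1$. The operator
$\E_{(g,g')\sim p}\pi(g)$ preserves each isotypic component, and on the component of $\tau$
it is a direct sum of copies of $\widehat{p}(\tau\otimes1)$. Squaring the last display
therefore proves the first assertion.

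For the second, let $g$ be uniform in $G$. The quantity $\tr(A\cdot\pi(g)A)$ is
non-negative, being the trace of a product of two positive semidefinite matrices. Using
\eqref{eq:proj}, then $|\tr\tau(g)|\le d_{\tau}$, and then \eqref{eq:schur}, we get
\[
\nu(\tau)=d_{\tau}\,\E_{g}\,\overline{\tr\tau(g)}\,\tr\bigl(A\cdot\pi(g)A\bigr)
\le d_{\tau}^{2}\,\E_{g}\tr\bigl(A\cdot\pi(g)A\bigr)
=d_{\tau}^{2}\,\frac{(\tr A)^{2}}{d_{\alpha}}.
\]
Finally, $A$ has rank at most $d_{\beta}$, so $(\tr A)^{2}\le d_{\beta}|A|_{2}^{2}=d_{\beta}$.
\end{proof}

We always apply the lemma in the following way. To \emph{split $\rho$ at $j$}, where
$j<|\rho|$, let $T$ be a set of $j$ coordinates where the factors of $\rho$ have the largest
dimensions. Write $\rho=\alpha\otimes\beta$, where $\alpha$ is an irrep of $G=H^{T}$ and
$\beta$ is an irrep of the product $G'$ of the other copies of $H$. Then each irrep
$\tau\otimes1$ in the lemma has weight at most $j$.

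\begin{proof}[Proof of Theorem \ref{thm:fourier}, Part 1]
For $n\ge0$ let $w_{n}:=2^{n}+n+2$, so that $w_{0}=3$ and $w_{n+1}=2w_{n}-(n+1)$. Let
\[
\gamma_{0}:=\frac14,\qquad\gamma_{n+1}:=\frac{\gamma_{n}}{2}\bigl(1-2^{-n-1/2}\bigr).
\]
We show by induction on $n$ that $\|\widehat{p}(\rho)\|\le d^{-\gamma_{n}}$ whenever
$1\le|\rho|\le w_{n}$. This suffices: the product $\prod_{n\ge0}(1-2^{-n-1/2})$ is positive,
so $\gamma_{n}\ge c2^{-n}$, and we can choose $n$ with $|\rho|\le2^{n}<2|\rho|$.

Let $n=0$. The coefficients of weight $1$ and $2$ vanish. If $|\rho|=3$, split $\rho$ at
$2$. Only $\tau=1$ contributes to the sum in Lemma \ref{lem:halving}, so
$\|\widehat{p}(\rho)\|^{4}\le d_{\beta}/d_{\alpha}\le1/d$.

For the step from $n$ to $n+1$ we may assume $w_{n}<|\rho|\le w_{n+1}$. Split $\rho$ at
$w_{n}$. Then $\alpha$ has at least $n+1$ more non-trivial factors than $\beta$, and no
factor of $\beta$ has larger dimension than a factor of $\alpha$. Hence
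\[
\nu(1)\le d_{\beta}/d_{\alpha}\le\mu:=d^{-n-1}.
\]
For $\tau\ne1$ the induction hypothesis gives
$\|\widehat{p}(\tau\otimes1)\|^{2}\le x:=d^{-2\gamma_{n}}$. Since $x\ge d^{-1/2}$, we have
$\mu/x\le2^{-n-1/2}$. By Lemma \ref{lem:halving} and Claim \ref{claim:scalar},
\[
\|\widehat{p}(\rho)\|^{4}\le x^{1-2^{-n-1/2}}=d^{-4\gamma_{n+1}}.\qedhere
\]
\end{proof}

For Part 2 we need $\tau$ to be not just non-trivial but of large dimension. We arrange
this by discarding only a third of the coordinates.

\begin{proof}[Proof of Theorem \ref{thm:fourier}, Part 2]
We use induction on $w:=|\rho|$. For $w\le2$ the coefficient vanishes. Let $w\ge3$ and
$D:=d_{\rho}$. As $H$ is $2$-quasirandom, $D\ge2^{w}\ge8$. Split $\rho$ at
$j:=w-\lfloor w/3\rfloor$, and note that $j\le4w/5$. The non-trivial factors of $\beta$ are
the $\lfloor w/3\rfloor$ smallest non-trivial factors of $\rho$. So $d_{\beta}\le D^{1/3}$
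and $d_{\beta}/d_{\alpha}\le D^{-1/3}$.

Let $R:=D^{1/(72s)}$. We first bound the probability under $\nu$ that $d_{\tau}\le R$. We
have
\[
\zeta_{H}(4s)\le1+(\zeta_{H}(s)-1)^{4}\le17/16\le2^{1/8}.
\]
Summing over irreps $\tau$ of $H^{j}$, this gives
\[
\sum_{\tau:\,d_{\tau}\le R}d_{\tau}^{2}\le R^{2+4s}\sum_{\tau}d_{\tau}^{-4s}
=R^{2+4s}\zeta_{H}(4s)^{j}\le R^{6s}\,2^{w/8}\le D^{1/12+1/8}.
\]
By the second assertion of Lemma \ref{lem:halving}, the probability is at most
$\mu:=D^{1/12+1/8-1/3}=D^{-1/8}$.

If $d_{\tau}>R$ then $\tau$ is non-trivial, and by induction
\[
\|\widehat{p}(\tau\otimes1)\|^{2}\le x:=R^{-2/j^{\kappa}}=D^{-1/(36sj^{\kappa})}.
\]
Since $x\ge D^{-1/36}$, we have $\mu/x\le D^{-7/72}\le2^{-7/24}<5/6$. By Lemma
\ref{lem:halving} and Claim \ref{claim:scalar} we get $\|\widehat{p}(\rho)\|^{4}\le x^{1/6}$,
that is,
\[
\|\widehat{p}(\rho)\|\le D^{-1/(864sj^{\kappa})}.
\]
This completes the induction, because $864sj^{\kappa}=(5j/4)^{\kappa}\le w^{\kappa}$.
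\end{proof}

It remains to sum over the irreps.

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
By Part 1 of Theorem \ref{thm:fourier}, the right-hand side of \eqref{eq:mix} is at most
$|H|^{m}d^{-c\ell/m}$. This is at most $|H|^{-m}$ once $\ell\ge cm^{2}\log|H|/\log d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boost}]
For Part 1, let $\ell\ge m^{\kappa}(s+2m+2)$. By Part 2 of Theorem \ref{thm:fourier}, the
right-hand side of \eqref{eq:mix} is at most
\[
\sum_{\rho\ne1}d_{\rho}^{-s-2m}=\zeta_{H}(s+2m)^{m}-1
\le\bigl(1+d^{-2m}/2\bigr)^{m}-1\le m\,d^{-2m}\le d^{-m}.
\]
Since $m\ge2$, we have $m^{\kappa}(s+2m+2)\le m^{c\log(2s)}$. The statement about simple
groups follows from Fact \ref{fact:zeta} and the remark after it.

For Part 2, let $p$ be uniform on the triples $(x,y,z)\in H^{3}$ with $xyz=1$. This
distribution is pairwise uniform, and
\[
p(x,y,z)=|H|^{-3}\sum_{\sigma\in\widehat{H}}d_{\sigma}\,\overline{\tr\bigl(\sigma(x)\sigma(y)\sigma(z)\bigr)}.
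\]
Expand the trace and apply Schur orthogonality in each of $x,y,z$. We find that
$\widehat{p}(\rho_{1}\otimes\rho_{2}\otimes\rho_{3})=0$ unless the three $\rho_{i}$ are the
same irrep $\sigma$. In that case the entry in row $(i_{1},i_{2},i_{3})$ and column
$(i_{2},i_{3},i_{1})$ is $d_{\sigma}^{-2}$, and all other entries are $0$. Thus
$\widehat{p}(\sigma\otimes\sigma\otimes\sigma)^{3}=d_{\sigma}^{-6}I$, and by \eqref{eq:inv},
\[
|H|^{3}\,p^{*3\ell}(1,1,1)=\sum_{\sigma}d_{\sigma}^{6-6\ell}\ge\zeta_{H}(6\ell).
\]
The distribution $p^{*3\ell}$ is an average of translates of $p^{*\ell}$, so it is
$(1/2)$-uniform. Hence the left-hand side is at most $3/2$.
\end{proof}

\begin{rem}
The last example shows that the error after $\ell$ convolutions can be as large as
$d^{-6\ell}$. So in Part 1 of Theorem \ref{thm:boost} the error $d^{-m}$ cannot be replaced
with $|H|^{-m}$.
\end{rem}

\section{Proof of Theorem \ref{thm:cc}}

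We prove the theorem for any group with $\zeta_{H}(s)\le3/2$, $s\ge1$. Let $\kappa$ be as
in Theorem \ref{thm:fourier}, let $m:=2^{k}$, and let $\eta:=(s+2)m^{\kappa}/t$. We show
that
\begin{equation}\label{eq:goal}
\Prob[P(a)=\Pi(a)]\le\frac32\cdot\frac{2^{\eta b}}{|H|}.
\end{equation}
For simple groups $s$ and $\kappa$ are absolute constants, so $\eta\le c^{k}/t$ and the
theorem follows.

A \emph{cylinder intersection} is a set of inputs whose indicator is a product of $k$
Boolean functions, the $i$-th of which does not depend on row $i$. A deterministic $b$-bit
protocol partitions the inputs into at most $2^{b}$ cylinder intersections, on each of which
its output is constant \cite{BNS}. We use the standard box-norm inequality, which is proved
by applying Cauchy--Schwarz once for each row.

\begin{fact}[\cite{BNS,Raz,VW}]\label{fact:box}
Let $f\colon H^{k\times t}\to\mathbb{C}$ and let $C$ be a cylinder intersection. Pick two
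independent uniform versions of each row. For $x\in\{0,1\}^{k}$ let $a^{x}$ be the input
that uses version $x_{i}$ of row $i$. Let $f_{x}=f$ if $x$ has an even number of ones, and
$f_{x}=\overline{f}$ otherwise. Then
\[
\bigl|\E_{a}\,1_{C}(a)f(a)\bigr|^{m}\le\Bigl|\E\prod_{x\in\{0,1\}^{k}}f_{x}(a^{x})\Bigr|.
\]
\end{fact}

As observed in \cite{GV}, this leads to the following distribution.

\begin{defn}\label{def:box}
Let $u_{i}^{0},u_{i}^{1}$, for $1\le i\le k$, be independent and uniform in $H$. The
\emph{box distribution} $p$ over $H^{m}$ has the element
$u_{1}^{x_{1}}\cdots u_{k}^{x_{k}}$ in coordinate $x\in\{0,1\}^{k}$.
\end{defn}

The box distribution is pairwise uniform. Indeed, if $x_{i}\ne y_{i}$, then after fixing
all the elements other than $u_{i}^{0},u_{i}^{1}$, coordinates $x$ and $y$ are two-sided
translates of two independent uniform elements. Moreover, since the columns are
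independent, the tuple $(\Pi(a^{x}))_{x}$ has distribution $p^{*t}$.

\begin{claim}\label{claim:cyl}
For every cylinder intersection $C$ and every $\rho\in\widehat{H}$,
\[
\bigl\|\E_{a}\,1_{C}(a)\rho(\Pi(a))\bigr\|\le d_{\rho}^{-t/m^{\kappa}}.
\]
\end{claim}

\begin{proof}
We may assume $\rho\ne1$. Fix unit vectors $u,v$ and let $f(a):=v^{*}\rho(\Pi(a))u$. Let
$\rho_{x},u_{x},v_{x}$ be $\rho,u,v$ or their complex conjugates, according to the parity of
$x$. Then $\sigma:=\bigotimes_{x}\rho_{x}$ is an irrep of $H^{m}$ of weight $m$ and
dimension $d_{\rho}^{m}$, and
\[
\E\prod_{x}f_{x}(a^{x})=\Bigl(\bigotimes_{x}v_{x}\Bigr)^{*}\,\widehat{p}(\sigma)^{t}\,\Bigl(\bigotimes_{x}u_{x}\Bigr).
\]
By Part 2 of Theorem \ref{thm:fourier}, this has absolute value at most
$d_{\rho}^{-mt/m^{\kappa}}$. Apply Fact \ref{fact:box}, take $m$-th roots, and maximize over
$u$ and $v$.
\end{proof}

We now prove \eqref{eq:goal}. By averaging we may assume that $P$ is deterministic. If
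$\eta\ge1$ there is nothing to do, since $P$ takes at most $2^{b}$ values and $\Pi(a)$ is
uniform. So let $\eta<1$.

Consider a cylinder intersection $C$ of density $\delta$. The matrix in Claim
\ref{claim:cyl} is the Fourier coefficient at $\rho$ of the function
$g\mapsto\Prob[a\in C,\ \Pi(a)=g]$. Its norm is also at most $\delta$. Taking a weighted
geometric mean of the two bounds, the norm is at most
\[
\delta^{1-\eta}\,d_{\rho}^{-\eta t/m^{\kappa}}=\delta^{1-\eta}\,d_{\rho}^{-s-2}.
\]
By \eqref{eq:inv}, for every $g\in H$,
\begin{equation}\label{eq:leaf}
\Prob[a\in C,\ \Pi(a)=g]\le\frac{\zeta_{H}(s)\,\delta^{1-\eta}}{|H|}\le\frac32\cdot\frac{\delta^{1-\eta}}{|H|}.
\end{equation}
Sum this over the cylinder intersections of the protocol, each time with $g$ equal to the
output. There are at most $2^{b}$ of them and their densities sum to $1$, so
$\sum\delta^{1-\eta}\le2^{\eta b}$ by H\"older's inequality. This proves \eqref{eq:goal}.
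\qed

\begin{rem}
Verifying the product is as hard as computing it. If $\eta<1$ and $\Pi$ is constant on $C$,
then \eqref{eq:leaf} gives $\delta\le(3/(2|H|))^{1/\eta}$. The inputs with $\Pi(a)=1$ have
density $1/|H|$. So over any non-abelian finite simple group, and for $t\ge c^{k}$, deciding
whether $\Pi(a)=1$ takes $(t\log|H|)/c^{k}$ bits even for nondeterministic protocols.
\end{rem}

\section{Black-box protocols}

In this section we prove Theorem \ref{thm:blackbox}.

\begin{proof}[Proof of the upper bound]
Let $r:=\min\{k,\lceil\sqrt{t}\rceil+1\}$ and $n:=\lceil t/r\rceil$. Pad the input with
columns of identity elements, and cut it into $r$ consecutive blocks of $n$ columns. Party
$i\le r$ will multiply block $i$. For this it lacks only the entries
$e_{i1},\ldots,e_{in}$ of that block that lie in row $i$.

For each $j\le n$, Party $2$ announces $e_{1j}$ and Party $1$ announces
$e_{2j}e_{3j}\cdots e_{rj}$. A party $i$ with $2\le i\le r$ sees all the factors of the
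latter product except $e_{ij}$, and so can solve for it. Now each of the first $r$ parties
announces the product of its block, and one more message multiplies these together. The
number of messages is $2n+r+1\le c(t/k+\sqrt{t})$.
\end{proof}

For the lower bound we run the protocol in the free group $F$ on the letters $a_{ij}$. What
a party knows is then a subgroup of $F$, and we study it through its Stallings graph. In
such a graph each edge is directed and labeled by a letter. Crossing the edge backwards
reads the inverse letter. A path is \emph{reduced} if it never crosses an edge and then
immediately crosses it back. A loop contributes $2$ to the degree of its vertex.

\begin{fact}[\cite{Stallings}, see also \cite{KM}]\label{fact:stallings}
To each finitely generated subgroup $K$ of $F$ one can associate a finite connected labeled
graph $\Gamma(K)$ with a base vertex, such that the following hold.
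\begin{enumerate}
\item The reduced words in $K$ are exactly the labels of the reduced closed paths at the
base.
\item Every vertex other than the base has degree at least $2$. If there are $V$ vertices
and $E$ edges, then $E-V+1$ is the rank of $K$.
\item For any generating set of $K$, every edge lies on the reduced closed path of some
generator.
\item If $K\subseteq K'$ then there is a graph map $\Gamma(K)\to\Gamma(K')$ that preserves
labels, directions, and the base, and is injective on the edge-ends at each vertex.
\end{enumerate}
\end{fact}

Call a vertex \emph{special} if it is the base or has degree at least $3$. The map in Item 4
sends special vertices to special vertices.

\begin{proof}[Proof of the lower bound]
Let the messages be $z_{1},\ldots,z_{b}\in F$, so that $z_{b}=\Pi(a)$. Let $K_{i}^{r}$ be
the subgroup generated by $z_{1},\ldots,z_{r}$ and the letters outside row $i$. If Party $i$
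sends $z_{r}$, then $z_{r}\in K_{i}^{r-1}$.

Let $y_{j}:=a_{1j}\cdots a_{kj}$. Say that column $j$ \emph{occurs} in a message if $y_{j}$
or $y_{j}^{-1}$ is a subword of its reduced word. Every column occurs in $z_{b}$. Charge
each column to the sender of the first message in which it occurs. We show that each party
is charged at most $6b$ times. At most $\min\{k,b\}$ parties speak, so this gives
$t\le6b\min\{k,b\}$. Hence $b\ge t/(6k)$ and $b\ge\sqrt{t/6}$, and the bound follows.

Suppose column $j$ first occurs in $z_{r}$, which is sent by Party $i$. By Item 1, the graph
$\Gamma(K_{i}^{r-1})$ contains a path $Q$ labeled $y_{j}$. We claim that $Q$ passes through
a special vertex. If not, the interior vertices of $Q$ have degree $2$ and are different
from the base. So a reduced closed path at the base that uses one edge of $Q$ must run
through all of $Q$, in one direction or the other. By Item 3, the edge of $Q$ labeled
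$a_{ij}$ is used by the path of some generator. That generator is not a letter outside row
$i$, so it is one of $z_{1},\ldots,z_{r-1}$. Then column $j$ occurs in an earlier message,
a contradiction.

By Item 4, the graph $\Gamma:=\Gamma(K_{i}^{b})$ also contains a path labeled $y_{j}$ that
passes through a special vertex. Note that $\Gamma$ has one loop at the base for each of the
$(k-1)t$ letters outside row $i$. Call these loops \emph{trivial}. Starting from the edge
labeled $a_{ij}$, walk along the path towards a special vertex and stop at the first one
you meet. The last edge crossed either is the one labeled $a_{ij}$, or has an endpoint that
is not special. In both cases it is not a trivial loop. So each column charged to Party $i$
gives an edge of $\Gamma$ that is not a trivial loop, touches a special vertex, and has its
label in that column. Different columns give different edges.

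To count such edges, delete the trivial loops from $\Gamma$. The rank of $K_{i}^{b}$ is at
most $(k-1)t+b$. So by Item 2 the remaining graph has $E\le V-1+b$, and its degrees satisfy
\[
\deg(\text{base})+\sum_{v\ne\text{base}}(\deg v-2)\le2b.
\]
Every term on the left is non-negative, and $\deg v\le3(\deg v-2)$ when $\deg v\ge3$. So the
degrees of the special vertices sum to at most $6b$, as required.
\end{proof}

\end{document}
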